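# A distribution-free theory of overfitting for imbalanced classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Lyu, Zhou and Zhong showed that, for a Gaussian mixture in proportional dimension, the training logits of the support vector machine are distributed as its test logits truncated at the margin. They observed the same pattern in tabular, image and text features, which their theory does not cover.

We prove that this truncation law holds for every data distribution. It holds for every convex max-margin method, including kernel machines and two-layer networks of unrestricted width with learned features. In a class with $n_k$ training points, the training and test distribution functions of the logit margin agree above the margin to within $\varepsilon+1/n_k$, with probability at least $1-2e^{-n_k\varepsilon^2}$. Below the margin, no estimator is consistent in general.

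For smooth losses we prove a second law, which needs no convexity. At any approximate minimizer of a penalized empirical risk, for any architecture, training margins approximately dominate test margins in distribution within each class. Only a second moment of the test loss is required.

We also show that for mirror-image classes the minority error is at least the majority error with probability at least $1-\pi$, where $\pi$ is the minority fraction. Finally, Gaussian logits can be rebalanced and calibrated from the training set alone.

***Keywords:*** imbalanced classification, overfitting, margin, logit distribution, distribution-free inference, calibration

## 1 Introduction

Suppose that we observe i.i.d. pairs $z_i=(x_i,y_i)$, $i\le n$, and that the minority label $+1$ has probability $\pi\le 1/2$. A classifier $f$ gives the point $z=(x,y)$ the logit margin $m(f,z)=yf(x)$. Overfitting is the difference between the distributions of this margin on training data and on test data.

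Lyu, Zhou and Zhong [1] computed both distributions when $x\mid y\sim\mathsf N(y\mu,I_d)$ and $n/d\to\delta$. For the support vector machine (SVM), test margins are Gaussian, and training margins are the same Gaussian with its lower tail moved onto the margin. For logistic regression on non-separable data, a proximal map replaces this truncation.

**Challenges of real features.** The truncation also appears in [1] for single-cell data and for ResNet and BERT features. Such features are dependent and anisotropic, and Gaussian comparison does not apply to them. Uniform convergence does not help either, because the training and test distributions really are different.

**Challenges of small classes.** A minority class may have far fewer points than there are features, and few of these can be spared for validation. A useful theory should have errors that depend on the class size alone.

**Our goal.** We take up the questions of [1] without their data model.

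- **Q1.** Which relations between training and test logits hold for all distributions?
- **Q2.** Why does the minority class suffer more, and how should the margin be rebalanced?
- **Q3.** Can the classifier be calibrated without held-out data?

### 1.1 Characterizing overfitting without a data model

Let $P_k$ be the law of class $k$, let $\mathcal I_k$ be its set of training indices, and let $n_k=|\mathcal I_k|$.

**Definition 1.1 (ELD and TLD).** The *empirical* and *testing logit distributions* of $f$ on class $k$ have distribution functions
$$\hat F_{k,f}(t)=\frac1{n_k}\sum_{i\in\mathcal I_k}\mathbb 1\{m(f,z_i)\le t\},\qquad F_{k,f}(t)=P_k\big(m(f,z)\le t\big).$$

For a trained classifier $\hat f$, the TLD is thus conditional on the training set. We scale max-margin classifiers to have margin $1$, and put
$$\Delta_k(f)=\sup_{t\ge1}\big|\hat F_{k,f}(t)-F_{k,f}(t)\big|.$$
This is the Kolmogorov distance between the training and test laws of $\max\{1,m\}$.

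**Theorem 1.2 (informal version of Theorems 4.1 and 4.4).** *For every data distribution and every class $k$, the following hold.*

**(a) Truncation.** *Every convex max-margin classifier has $\Delta_k(\hat f)=O_{\mathbb P}(n_k^{-1/2})$.*

**(b) Dominance.** *Every near-minimizer of a penalized logistic risk, over any model, has*
$$\int\big(\hat F_{k,\hat f}(t)-F_{k,\hat f}(t)\big)_+\,\frac{dt}{1+e^t}\longrightarrow0,$$
*provided that its test loss has a bounded second moment.*

Some comments are in order.

- *Real data.* Part (a) accounts for the truncation seen in [1] on frozen features. It does not say that the TLD is Gaussian, which is a property of the data.
- *Any imbalance.* Neither the dimension nor the sizes of the other classes enter. At the sample sizes simulated in [1], $n_+\approx1500$ and $n_-\approx8500$, our $95\%$ bounds on $\Delta_+$ and $\Delta_-$ are about $0.05$ and $0.02$.
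- *Optimality.* The fluctuations in (a) are those of a held-out sample (Theorem 4.2). The range $t\ge1$ cannot be enlarged (Theorem 4.3). Dominance is the only universal constraint for the logistic loss (Remark 4.5).

| | Gaussian mixture [1] | Arbitrary distribution |
|---|---|---|
| Convex max-margin | ELD is a rectified Gaussian | ELD is the rectified TLD |
| Non-convex max-margin | not treated | ELD dominates the rectified TLD |
| Smooth loss | ELD is a proximal image of the TLD | ELD dominates the TLD |

*Table 1: Relations between ELD and TLD at a global optimum, up to vanishing errors.*

### 1.2 Minority bias, rebalancing and calibration

One class may simply be harder than the other, so Q2 requires comparable classes. We assume only that $yx$ has the same law in both. Every convex linear method then has an intercept that disfavors the minority, or is zero, with probability at least $1-\pi$ (Theorem 5.1).

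The truncation law also suggests a remedy, because training margins behave like a censored validation sample. If the logits are close to Gaussian, two training quantiles per class determine the whole TLD. This gives test errors, a near-optimal margin ratio and calibrated probabilities, with no refitting and no knowledge of the covariances (Theorem 5.2 and Proposition 6.1).

## 2 Related work

**High-dimensional asymptotics.** Exact limits for max-margin and convex classifiers are known for Gaussian mixtures [1, 2] and for some non-Gaussian features [3]. Departures from universality are studied in [4]. These works compute the TLD under a model. We relate the ELD to the TLD without one.

**Compression and stopping sets.** The link between support vectors and test error goes back to the leave-one-out bound [5], and underlies optimal SVM bounds [6, 7].

The closest work is that of Campi and Garatti [8, 9]. Under regularity conditions, they show that the fraction of support points estimates the probability of violating the margin from both sides, with a logarithmic loss in the rate. They have recently shown that such estimates attain the law-of-large-numbers rate [10]. We therefore claim no novelty for the order of our bound at the single point $t=1$ in the convex case. The weights in our Lemma A.1 are the ones that appear in [9].

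That points outside a stopping set remain independent is also known, notably for Poisson samples [11, 12]. Combined with [9, 10], this principle offers another route to a bound like Theorem 4.1(a), although we know of no statement of the truncation law in this generality. Our proof gives explicit constants without non-degeneracy conditions, and it extends to non-convex programs with many solutions. Compression says nothing about the logistic loss, for which no point can be discarded.

**Optimism of the training loss.** It is classical that the minimal empirical risk is biased downward [13]. Theorem 4.4 extends this fact from the mean to the whole loss distribution, within each class and with high probability. Its replacement step is modeled on the proof of the contraction principle [14].

**Imbalanced classification.** Bias of the SVM intercept has been proved in particular asymptotic regimes [1, 15, 16], and unequal margins are a standard correction [17]. Theorem 5.1 holds at every sample size. Theorem 5.2 applies the old idea of fitting a censored Gaussian [18] to training logits.

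## 3 Preliminaries

### 3.1 Training programs

We consider programs of the form
$$\underset{f\in\mathcal F}{\text{minimize}}\quad J(f)=\Omega(f)+\sum_{i=1}^n\ell\big(m(f,z_i)\big),\tag{1}$$
where $\Omega\ge0$ and $\ell\ge0$ may take the value $+\infty$. The margin $m$ may be any real-valued function. Examples are $yf(x)$, the rebalanced margin that divides minority margins by $\tau$, and the multiclass margin $f_y(x)-\max_{j\ne y}f_j(x)$.

Ties are broken by minimizing a fixed function $T$ with values in a totally ordered set. We say that $\hat f$ *exists* if exactly one $f$ remains and $J(f)<\infty$.

We call (1) a **max-margin program** if $\ell=0$ on $[1,\infty)$. The hard margin corresponds to $\ell=\infty$ on $(-\infty,1)$. A max-margin program is **convex** if $\mathcal F$, $\Omega$, $\ell$ and a real-valued $T$ are convex, and $m(\cdot,z)$ is concave. Examples include:

- Hard-margin and soft-margin SVMs, with any kernel or norm, any margin ratio $\tau$, and any number of classes.
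- Max-margin boosting over any dictionary.
- Two-layer ReLU networks of unrestricted width and minimal weight norm [19]. Here $f(x)=\int\langle w,(x,1)\rangle_+\,\rho(dw)$ for a signed measure $\rho$ on the sphere, and $\Omega(f)$ is the least total variation of such a $\rho$. One may take $T(f)$ to be the Gaussian mean of $f^2$.

### 3.2 Families of solutions

A point $z$ is **slack** for $f$ if $m(f,z)>1$. A *solution family* assigns to each finite multiset $S$ a countable, possibly empty, set $\mathcal K(S)$ of classifiers. We use two properties, required whenever $z$ is slack for $f$.

- **(I) Insertion.** If $f\in\mathcal K(S)$, then $f\in\mathcal K(S+z)$.
- **(D) Deletion.** If $f\in\mathcal K(S+z)$, then $f\in\mathcal K(S)$.

**Proposition 3.1.** *Let $\mathcal K(S)=\{\hat f\}$ if $\hat f$ exists, and $\mathcal K(S)=\emptyset$ otherwise.*

*(a) For every max-margin program, $\mathcal K$ satisfies (I).*

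*(b) For every convex max-margin program, $\mathcal K$ also satisfies (D).*

*(c) For any network $f_\theta$, the functions realized by the Karush–Kuhn–Tucker (KKT) points of $\min\{\|\theta\|^2:m(f_\theta,z_i)\ge1\ \forall i\}$ satisfy (I) and (D).*

The points in (c) matter because the limiting directions of gradient flow on homogeneous networks are KKT points, under the conditions of [20].

### 3.3 Notations

Except in Theorems 4.3 and 5.1, we condition on the labels. A "class" may be any fixed measurable subpopulation, including the whole population. We assume that $m$ is jointly measurable and that solution families can be listed by measurable functions of the sample.

We write $(a)_s=a(a-1)\cdots(a-s+1)$ and $a_+=\max\{a,0\}$, and $\Phi$ is the standard Gaussian distribution function. The letter $C$ denotes absolute constants. We drop the subscripts $k$ and $f$ when they are clear.

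## 4 Universal laws of the empirical logit distribution

### 4.1 Max-margin classifiers

**Theorem 4.1 (Truncation law).** *For every data distribution, every $n_k\ge1$ and every $\varepsilon>0$, the following hold.*

**(a) (Convex programs)** *For a convex max-margin program,*
$$\mathbb P\big(\hat f\text{ exists and }\Delta_k(\hat f)>\varepsilon+1/n_k\big)\le2e^{-n_k\varepsilon^2}.$$

**(b) (Global optima)** *For any max-margin program,*
$$\mathbb P\Big(\hat f\text{ exists and }\sup_{t\ge1}\big(\hat F_{k,\hat f}(t)-F_{k,\hat f}(t)\big)>\varepsilon+1/n_k\Big)\le e^{-n_k\varepsilon^2}.$$

**(c) (KKT points)** *Let $\mathcal K$ satisfy (I) and (D). Suppose that $\mathbb E|\mathcal K|\le M$ whenever class $k$ has at most $3n_k$ points and the other classes keep their sizes. Then*
$$\mathbb P\big(\Delta_k(f)>\varepsilon+1/n_k\text{ for some }f\in\mathcal K\big)\le2Me^{-n_k\varepsilon^2}.$$

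For comparison, a held-out sample of the same size obeys the bound $2e^{-2n_k\varepsilon^2}$ [21].

Part (b) applies to minimum-norm networks of any depth and width. If such a network places a whole class exactly on the margin, then almost no test point of that class lies beyond the margin. By part (c), a fixed departure from the truncation law at a KKT point has vanishing probability unless the expected number of KKT points is exponentially large.

Part (b) cannot be made two-sided. Let $yx$ have infinitely many independent standard Gaussian coordinates, and select the first coordinate on which all training margins are at least $1$. Then $\hat F(1)=0$, while $F(1)=\Phi(1)$.

**Theorem 4.2 (Fluctuations).** *Consider a sequence of distributions and convex max-margin programs indexed by $n_k\to\infty$. Assume the following.*

*(i) Whenever class $k$ is given $n_k+O(\sqrt{n_k})$ points, $\hat f$ exists with probability tending to one, and $F(1)\to v$ in probability for a constant $v\in(0,1)$.*

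*(ii) With $n_k$ points, $\sup_{t\ge1}|F(t)-F_*(t)|\to0$ in probability for a deterministic $F_*$.*

*Then $\sqrt{n_k}(\hat F-F)$ converges weakly to $\mathbb B\circ F_*$ in $\ell^\infty[1,\infty)$, where $\mathbb B$ is a standard Brownian bridge.*

This is the limit for an independent test sample. By [1, Theorem 4.1], both assumptions hold for the pooled sample in the Gaussian mixture below the separability threshold.

The next result shows that the rectified TLD is all that a training set can reveal in general.

**Theorem 4.3 (Below the margin).** *Fix $n\ge1$, $t\in(-1,1)$ and $\eta>0$. There is a dimension $d$ with the following property. Let $\hat f$ be the linear classifier that minimizes $\|\beta\|_1$ subject to $y_i\langle x_i,\beta\rangle\ge1$, and let $F$ be its pooled TLD. For every estimator $\hat E$ based on the training set, some distribution on $\mathbb R^d\times\{\pm1\}$ gives*
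$$\mathbb P\big(\hat f\text{ exists and }|\hat E-F(t)|\ge\tfrac12-\eta\big)\ge\tfrac12-\eta.$$

The case $t=0$ concerns the test error.

### 4.2 Smooth losses and non-separable data

Write $L(f,z)=\ell(m(f,z))$. The failure of the training losses to be stochastically smaller than the test losses is measured by
$$R_k(f)=\int_0^\infty\Big(\frac1{n_k}\sum_{i\in\mathcal I_k}\mathbb 1\{L(f,z_i)>u\}-P_k\big(L(f,z)>u\big)\Big)_+du.$$
For the logistic loss, the substitution $u=\ell(t)$ turns $R_k$ into the integral in Theorem 1.2(b).

**Theorem 4.4 (Dominance law).** *Let $\mathcal F$ be a separable metric space, and let $\Omega$ and each $L(\cdot,z)$ be finite, nonnegative and continuous. Fix $n_k\ge2$, $B>0$ and $\delta\in(0,1)$. With probability at least $1-\delta$, every $f\in\mathcal F$ with $\mathbb E_{P_k}L(f,z)^2\le B^2$ satisfies*
$$R_k(f)\le\frac{2\,(J(f)-\inf J)}{n_k}+CB\left[\Big(\frac{\log n_k}{n_k}\Big)^{1/3}+\frac1{\sqrt{n_k\delta}}\right].$$

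The bound has no complexity term, and it is uniform in $f$. It therefore applies to any algorithm that nearly minimizes (1), including one that trains a deep network with cross-entropy and weight decay.

It also gives a general form of the shared overfitting budget of [1]. Let $\mathrm{gap}_k$ be the mean test loss minus the mean training loss in class $k$. The Wasserstein-1 distance between the two loss distributions in that class equals $\mathrm{gap}_k+2R_k$. Up to the error in Theorem 4.4, the overall gap $\sum_k(n_k/n)\,\mathrm{gap}_k$ is thus the total cost of transporting each TLD to its ELD, and no class contributes a negative amount.

**Remark 4.5.** Every dominated pair of distributions occurs. Let $z=(A,A',s)$, where $A\le A'$ are arbitrary random variables and $s$ is an independent uniform tag. For a finitely supported function $a$, set
$$m(a,z)=A+\sqrt h\,a(s),\qquad h=(A'-A)(1+e^{A'}),\qquad \Omega(a)=\tfrac12\sum_sa(s)^2.$$
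This is ridge logistic regression with an offset. Stationarity gives $m_i=A_i+h_i/(1+e^{m_i})$, whose only solution is $m_i=A_i'$. The training margins are therefore the $A'_i$, while the test margin is almost surely $A$.

## 5 Analysis of margin rebalancing

### 5.1 Bias against the minority class

**Theorem 5.1 (Minority bias).** *Suppose that $yx$ has the same law in both classes and that $\mathbb P(y=+1)=\pi\le1/2$. In (1), take $f(x)=\langle x,\beta\rangle+\beta_0$ and $m=yf(x)$. Let $\Omega$ be a convex function of $\beta$, and let $\ell$ be convex and nonincreasing. Then*
$$\mathbb P\big(J\text{ has a unique minimizer, with finite value, and }\hat\beta_0>0\big)\le\pi.$$
*Whenever $\hat\beta_0\le0$, the minority test error is at least the majority test error.*

This covers both the SVM and logistic regression. The bound is sharp. Take $d=1$ and let $yx$ be positive with a continuous law. When both classes are present, the SVM has $\hat\beta_0>0$ exactly when the smallest $y_ix_i$ is a minority point. This event has probability $\pi-\pi^n$.

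### 5.2 Choosing the margin ratio from training logits

Suppose that a fraction at least $\eta$ of class $k$ is slack, which can be checked on the data. Let $t_1,t_2$ be the quantiles of its training margins at the levels
$$p_1=1-2\eta/3,\qquad p_2=1-\eta/3.$$
Let $\hat G_k$ be the Gaussian distribution function with $\hat G_k(t_j)=p_j$. If $t_1=t_2$, take any Gaussian.

Let $\gamma_k$ be the Kolmogorov distance from $F_k$ to the family of nondegenerate Gaussians. It vanishes for a nonconstant linear classifier on any Gaussian class with nonsingular covariance.

**Theorem 5.2 (Rebalancing).** *There is a constant $C_\eta$, depending only on $\eta$, such that the following hold.*

**(a) (Recovery of the TLD)** *$e_k:=\sup_{t\in\mathbb R}|\hat G_k(t)-F_k(t)|\le C_\eta(\Delta_k+\gamma_k)$.*

**(b) (Optimal threshold)** *Let $\hat\theta\in[-\infty,\infty]$ minimize $\hat G_+(\theta)+\hat G_-(-\theta)$. The rule that predicts $+1$ when $\hat f(x)>\hat\theta$ has balanced error within $e_++e_-$ of that of the best threshold.*

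Consider Gaussian classes with arbitrary unknown covariances, and suppose $n_+\le n_-$. Theorem 4.1 then gives an excess balanced error of $O_{\mathbb P}(n_+^{-1/2})$, in any dimension. For the hard-margin SVM, a threshold $\hat\theta\in(-1,1)$ corresponds to the margin ratio $\tau=(1-\hat\theta)/(1+\hat\theta)$, by [1, Proposition 3.1].

## 6 Consequences for confidence estimation and calibration

Let $\hat g_\pm$ be the densities of $\hat G_\pm$, and let $\pi$ be the minority fraction in the test population. Define
$$\hat p(x)=\frac{\pi\,\hat g_+(\hat f(x))}{\pi\,\hat g_+(\hat f(x))+(1-\pi)\,\hat g_-(-\hat f(x))}.$$

**Proposition 6.1 (Calibration).** *If $F_+$ and $F_-$ are nondegenerate Gaussians, then, conditionally on the training set,*
$$\mathbb E\big|\hat p(x)-\mathbb P(y=+1\mid\hat f(x))\big|\le4\big(\pi e_++(1-\pi)e_-\big).$$

By Jensen's inequality, the same quantity bounds the squared calibration error of [1]. The miscalibration found there can thus be removed using only the training logits.

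## 7 Discussions

**Observing the test error.** Theorem 4.3 can be circumvented by changing the program. Give a random subgroup the margin target $0$, by using $m+1$ as its margin. Theorem 4.1, applied to this subgroup, then estimates the TLD on $[0,\infty)$, and hence the test error, for every distribution.

**Multiclass classification.** Our results cover the scalar multiclass margin. They do not locate the support vectors on the boundary of the polytope conjectured in [1].

**Future work.** Three questions remain open. We do not know whether Theorem 4.3 holds for the Euclidean SVM. The exponent $1/3$ in Theorem 4.4 may not be optimal. For a local optimum of a deep network that is far from globally optimal, we have only Theorem 4.1(c), and we do not bound the number of KKT points.

## Appendix A. Max-margin classifiers: Proofs for Sections 3 and 4.1

### A.1 Proof of Proposition 3.1

Write $J_S$ for the objective on the sample $S$, and order the pairs $(J_S(f),T(f))$ lexicographically.

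**(a)** Let $f$ be the solution for $S$, and let $z$ be slack. Then $J_{S+z}\ge J_S$, with equality at $f$. Any $g$ whose pair for $S+z$ is at most that of $f$ therefore has the same property for $S$. Hence $g=f$.

**(b)** Let $f$ be the solution for $S+z$, with $z$ slack. Suppose that some $g\ne f$ has a pair for $S$ that is at most that of $f$. Put $f_\lambda=(1-\lambda)f+\lambda g$. By concavity of $m$, the point $z$ is slack for $f_\lambda$ when $\lambda>0$ is small.

A convex $\ell\ge0$ that vanishes on $[1,\infty)$ is nonincreasing, so $J_S$ is convex. Thus
$$J_{S+z}(f_\lambda)=J_S(f_\lambda)\le(1-\lambda)J_S(f)+\lambda J_S(g),\qquad T(f_\lambda)\le(1-\lambda)T(f)+\lambda T(g).$$
Since $J_S(f)=J_{S+z}(f)$, the pair of $f_\lambda$ for $S+z$ is at most that of $f$. This contradicts uniqueness.

**(c)** A slack constraint has multiplier zero, so adding or removing it preserves the KKT conditions. ∎

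### A.2 Proof of Theorem 4.1

Condition on the data from the other classes, and write $n=n_k$ and $P=P_k$. Let $S_r$ consist of $r$ independent points from $P$, and put $M_r=\mathbb E|\mathcal K(S_r)|$.

Set $D=n\varepsilon+1$. We may assume $D<n$, since otherwise the events in question are empty. We show that
$$\begin{aligned}\text{(I) implies}\quad&\mathbb P\big(\exists f\in\mathcal K(S_n),\ t\ge1:\ n\hat F_f(t)-nF_f(t)>D\big)\le M_{n+\lceil2n\varepsilon\rceil}\,e^{-n\varepsilon^2},\\ \text{(D) implies}\quad&\mathbb P\big(\exists f\in\mathcal K(S_n),\ t\ge1:\ nF_f(t)-n\hat F_f(t)>D\big)\le M_{n-\lfloor D\rfloor-1}\,e^{-n\varepsilon^2}.\end{aligned}\tag{2}$$
All three parts follow from (2) and Proposition 3.1, after averaging over the other classes. The idea is to compare the probabilities of the same solution at two different sample sizes.

**Step 1: Changing the sample size.** Let $\mathcal C(S)$ be a countable set of pairs $c=(f,t)$. Call $z$ slack for $c$ if $m(f,z)>t$, and define (I) and (D) for $\mathcal C$ accordingly. Write $V=F_f(t)$ and $U=1-V$. Let $K$ be the number of points of the sample that are not slack for $c$.

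**Lemma A.1.** *Let $r\ge0$, $s\ge1$ and $g\ge0$. Under (I),*
$$\mathbb E\sum_{c\in\mathcal C(S_r)}g(c,K)\,U^s\ \le\ \mathbb E\sum_{c\in\mathcal C(S_{r+s})}g(c,K)\,\frac{(r+s-K)_s}{(r+s)_s}.$$
*Under (D), the reverse inequality holds.*

*Proof.* Let $E_c$ be the event that $z_{r+1},\dots,z_{r+s}$ are all slack for $c$. By independence, the left side equals $\mathbb E\sum_{c\in\mathcal C(S_r)}g\,\mathbb 1_{E_c}$. By averaging over permutations of the sample, the right side equals $\mathbb E\sum_{c\in\mathcal C(S_{r+s})}g\,\mathbb 1_{E_c}$.

On $E_c$, the count $K$ is the same in both samples. Under (I), every term of the first sum occurs in the second. Under (D), the converse holds. ∎

Define the weights
$$W_+=\prod_{j=1}^s\frac{U(n+j)}{n+j-K},\qquad W_-=\prod_{j=0}^{s-1}\frac{n-j-K}{U(n-j)}.$$
Let $G$ be a set of values $(c,K)$ on which $K\le n$ and $U>0$. Apply the lemma first with $r=n$ and $g=\mathbb 1_G\,(n+s)_s/(n+s-K)_s$. Apply it next with $r=n-s$ and $g=\mathbb 1_G\,U^{-s}$. This gives
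$$\mathbb E\sum_{c\in\mathcal C(S_n)}\mathbb 1_G\,W_\pm\ \le\ \mathbb E\sum_{c\in\mathcal C(S_{n\pm s})}\mathbb 1_G,\tag{3}$$
under (I) for the sign $+$ and under (D) for the sign $-$. If both properties hold, then (3) is an equality.

Finally, take $r=n-1$, $s=1$ and $g=\mathbb 1\{U=0\}$. This shows that, under (D), almost surely every $c\in\mathcal C(S_n)$ with $U=0$ has $K=n$.

**Step 2: Stopping at the first deviation.** By right-continuity and monotone convergence, it suffices to prove (2) with $t$ restricted to a finite set $\mathcal T\subset[1,\infty)$.

For a sample $S$ of any size and $f\in\mathcal K(S)$, let $t$ be the least element of $\mathcal T$ at which $K-nV>D$. Here $n$ and $D$ remain fixed when the size of $S$ changes. Let $\mathcal C(S)$ collect the pairs $(f,t)$ for which such a $t$ exists. For the second line of (2), use the condition $nV-K>D$ instead.

Adding or removing a point with margin above $t$ does not change the counts at levels up to $t$. Hence $\mathcal C$ inherits (I) or (D) from $\mathcal K$. Also $|\mathcal C|\le|\mathcal K|$.

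By (3) and Markov's inequality, it remains to show that $W_\pm\ge e^{n\varepsilon^2}$ for every $c\in\mathcal C(S_n)$.

**Step 3: Too many low margins.** Suppose that $K-nV>D$, so that $U>0$. Take $s=\lceil2n\varepsilon\rceil$, which satisfies $s+1\le2D$. The inequality $\log x\ge1-1/x$ gives
$$\log W_+\ge\sum_{j=1}^s\frac{D-Vj}{U(n+j)}=D\sum_{j=1}^s\frac1{n+j}+\frac VU\sum_{j=1}^s\frac{D-j}{n+j}.$$
Both $D-j$ and $1/(n+j)$ decrease in $j$, and $\sum_{j\le s}(D-j)\ge0$. The last sum is therefore nonnegative, by Chebyshev's sum inequality. Jensen's inequality and $D<n$ now give
$$\log W_+\ge\frac{Ds}{n+(s+1)/2}\ge\frac{Ds}{2n}\ge n\varepsilon^2.$$

**Step 4: Too few low margins.** Suppose that $nV-K>D$. Then $K<n$, so $U>0$ almost surely by Step 1. Take $s=\lfloor D\rfloor+1\le n$. For $0\le j\le s-1\le D$, we have
$$n-j-K>U(n-j)+D-Vj\ge U(n-j)+UD.$$
The $j$th factor of $W_-$ is thus at least $1+D/(n-j)$. Using $\log(1+x)\ge2x/(2+x)$ and Jensen's inequality,
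$$\log W_-\ge\sum_{j=0}^{s-1}\frac{2D}{2(n-j)+D}\ge\frac{2Ds}{2n-(s-1)+D}\ge\frac{2D^2}{2n+1}\ge n\varepsilon^2.$$
This proves (2). ∎

### A.3 Proof of Theorem 4.2

Write $n=n_k$, take $\mathcal C(S)=\{(\hat f,1)\}$, and put $X_n=(K-nV)/\sqrt n$. This sequence is tight by Theorem 4.1.

**Step 1: The number of support vectors.** Fix $\lambda\ne0$ and $A>0$, and let $s=\lfloor|\lambda|\sqrt n\rfloor$. Use the sign of $\lambda$ in (3), with
$$G=\{|V-v|\le\eta_n,\ |K-nV|\le A\sqrt n\}.$$
Here $\eta_n\to0$ slowly enough that the first condition holds with probability tending to one at both sample sizes. A Taylor expansion gives, uniformly on $G$,
$$\log W_\pm=\frac{\lambda X_n}{1-v}-\frac{\lambda^2v}{2(1-v)}+o(1).$$

Now (3) is an equality, and its right side is the probability of $G$ at sample size $n\pm s$. By Theorem 4.1 at that size, this probability tends to one as $n\to\infty$ and then $A\to\infty$. Every subsequential limit $X$ of $X_n$ therefore satisfies
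$$\mathbb E\exp\Big(\frac{\lambda X}{1-v}\Big)=\exp\Big(\frac{\lambda^2v}{2(1-v)}\Big)\qquad\text{for all }\lambda.$$
Hence $X_n$ converges in law to $X\sim\mathsf N(0,v(1-v))$.

**Step 2: The slack points.** Fix $I\subset\{1,\dots,n\}$. By (I) and (D), the set of non-slack indices equals $I$ exactly when the following hold:

- The solution $f_I$ for the points in $I$ exists, and none of these points is slack for it.
- Every other point is slack for $f_I$.

On this event $\hat f=f_I$. Given $I$, its points and the other classes, the remaining points are therefore i.i.d. from $P$ conditioned to be slack.

Put $q(t)=(F(t)-V)/(1-V)$. Let $\alpha_r$ be the uniform empirical process of $r$ points, independent of $(\hat f,K)$. Then, as processes on $[1,\infty)$,
$$\sqrt n\,(\hat F-F)\overset{d}{=}X_n(1-q)+\sqrt{1-K/n}\;\alpha_{n-K}(q).$$
We have $q\to q_*=(F_*-v)/(1-v)$ uniformly, in probability. By Donsker's theorem, the limit is $X(1-q_*)+\sqrt{1-v}\,\mathbb B^\circ(q_*)$, where $\mathbb B^\circ$ is a Brownian bridge independent of $X$. Its covariance at $t\le t'$ is $F_*(t)(1-F_*(t'))$. ∎

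### A.4 Proof of Theorem 4.3

The construction uses polynomial secret sharing [22]. Take a large prime $q$ and numbers $-1<b<t<a<1$.

The coordinates of $x$ are indexed by the sets $A$ of $n$ points of $\mathbb F_q^2$ with distinct first entries. Let $p_A$ be the polynomial of degree less than $n$ that passes through $A$. Define
$$g_A(u,w)=\begin{cases}1,&(u,w)\in A,\\ a,&(u,w)\notin A\text{ and }w=p_A(u),\\ b,&\text{otherwise}.\end{cases}$$
Draw $(u,w)$ with $u$ uniform, draw $y$ independently, and set $x=y\,(g_A(u,w))_A$.

With probability at least $1-n^2/q$, the $u_i$ are distinct. Let $S$ then be the set of sampled pairs. Since $-1<g_A\le1$, every feasible $\beta$ has $\|\beta\|_1\ge1$. Equality forces every $A$ in the support of $\beta$ to contain $S$. The unique solution is therefore the unit vector at $S$, and its test margin is $g_S(u,w)$.

Consider two models.

- Let $w=p(u)$, where $p$ is a uniformly random polynomial of degree less than $n$, drawn once. Then $p_S=p$, so $F(t)=0$.
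- Let $w$ be uniform and independent of $u$. Then $F(t)=1-1/q$.

Given distinct $u_i$, the values $w_i$ are independent and uniform in both models. So in one of the models, $\hat E$ errs by at least $(1-1/q)/2$ with probability at least $(1-n^2/q)/2$. If this is the first model, the same holds for some fixed $p$. Taking $q$ large completes the proof. ∎

## Appendix B. Smooth losses: Proof of Theorem 4.4

Condition on the other classes and absorb their losses into $\Omega$. Write $n=n_k$, and write $P$ and $\hat P$ for the test and training means in class $k$. After dividing $J$ by $B$, we may assume $B=1$. Let
$$\mathcal F_1=\{f:PL_f^2\le1\},\qquad L_f=L(f,\cdot).$$
We may assume that $\mathcal F_1$ is nonempty.

Let $\varphi$ be nondecreasing and $1$-Lipschitz on $[0,\infty)$, with $\varphi(0)=0$. Then $\psi(u)=u-\varphi(u)$ has the same properties. For $1\le j\le n$, define
$$\mathcal G_{\varphi,j}=\{f\in\mathcal F_1:P\varphi(L_f)\le j/n\},$$
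$$Z_{\varphi,j}=\inf_{f\in\mathcal G_{\varphi,j}}\Big\{\Omega(f)+\sum_i\psi(L(f,z_i))\Big\},\qquad Z=\inf_{f\in\mathcal F_1}J(f).$$
Empty sets $\mathcal G_{\varphi,j}$ are ignored.

These sets do not depend on the class-$k$ sample, and each has a countable dense subset. Each infimum is thus a decreasing limit, also in $L^2$, of minima over finite subsets. It suffices to carry out Steps 1 and 2 for finite subsets.

**Step 1: Replacing one loss at a time.** We claim that
$$\mathbb EZ\le\mathbb EZ_{\varphi,j}+j.\tag{4}$$

Let $\mathcal G\subset\mathcal G_{\varphi,j}$ be finite, let $H:\mathcal G\to\mathbb R$, and let $f_0$ minimize $H$. For every $z$,
$$\min_{f\in\mathcal G}\{H(f)+L(f,z)\}\le\min_{f\in\mathcal G}\{H(f)+\psi(L(f,z))\}+\varphi(L(f_0,z)).\tag{5}$$
To see this, let $f$ attain the minimum on the right. If $L(f,z)\le L(f_0,z)$, evaluate the left side at $f$ and use the monotonicity of $\varphi$. Otherwise, evaluate it at $f_0$ and use the monotonicity of $\psi$.

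Apply (5) successively to $z_1,\dots,z_n$. At stage $i$, let $H$ be the part of the current objective that does not involve $z_i$. Then $f_0$ is independent of $z_i$, so the last term of (5) has mean at most $j/n$. Summing over the $n$ stages proves (4).

**Step 2: Concentration.** We use the following facts. Let $Y$ be a function of independent variables, and let $Y^{(i)}$ be its value after resampling the $i$th variable. Suppose that
$$\sum_i\mathbb E\big[(Y^{(i)}-Y)_+^2\mid z_1,\dots,z_n\big]\le c\quad\text{almost surely}.$$
Then $\operatorname{Var}Y\le c$ by the Efron–Stein inequality. Moreover, $\mathbb P(Y<\mathbb EY-x)\le e^{-x^2/(4c)}$ by [23, Corollary 3], applied to $-Y$.

Each of our minima increases by at most $L(\tilde f,z_i')$ when $z_i$ is replaced by $z_i'$, where $\tilde f\in\mathcal F_1$ is the current minimizer. So we may take $c=n$.

**Step 3: Finitely many test functions.** Fix a collection of $N$ functions $\varphi$. By Chebyshev's inequality and a union bound, with probability at least $1-\delta$,
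$$Z\le\mathbb EZ+\sqrt{2n/\delta},\qquad Z_{\varphi,j}\ge\mathbb EZ_{\varphi,j}-2\sqrt{n\log(2Nn/\delta)}\quad\text{for all }\varphi,j.$$

Given $f\in\mathcal F_1$ and $\varphi$, choose the least $j\ge1$ with $f\in\mathcal G_{\varphi,j}$. It exists because $P\varphi(L_f)\le PL_f\le1$, and it satisfies $j\le nP\varphi(L_f)+1$. We also have
$$J(f)-n\hat P\varphi(L_f)\ge Z_{\varphi,j}.$$
Combining these facts with (4) and $Z\ge\inf J$ gives
$$\hat P\varphi(L_f)-P\varphi(L_f)\le\rho:=\frac{J(f)-\inf J}n+2\sqrt{\frac{\log(2Nn/\delta)}n}+\sqrt{\frac2{n\delta}}+\frac1n.\tag{6}$$

**Step 4: The whole distribution.** Put $h=(\log n/n)^{1/3}\le1$ and $u_i=(1+h)^i-1$. Let $r$ be the least index with $u_r\ge1/h$, so that $r\le Ch^{-1}\log n$. Partition $[0,\infty)$ into the cells $[u_{i-1},u_i)$, $i\le r$, and the last cell $[u_r,\infty)$.

Apply (6) to the $N=2^{r+1}$ functions $\varphi$ whose slope is $0$ or $1$ on each cell. Write $w(u)=\hat P(L_f>u)-P(L_f>u)$, so that the left side of (6) equals $\int\varphi'w$. Choosing slope $1$ on the cells where $w$ has positive integral, and then on all cells, gives
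$$\sum_I\Big(\int_Iw\Big)_+\le\rho,\qquad\hat PL_f\le1+\rho.$$

On a bounded cell $I$, the oscillation of $w$ is at most $(\hat P+P)(L_f\in I)$. Therefore
$$\int_Iw_+\le\Big(\int_Iw\Big)_++|I|\,(\hat P+P)(L_f\in I).$$
Since $|I|\le h(1+u)$ for every $u\in I$, the last terms sum to at most $h(2+\hat PL_f+PL_f)\le h(4+\rho)$.

On the last cell, $w_+\le w+P(L_f>u)$, and $\int_{u_r}^\infty P(L_f>u)\,du\le1/u_r\le h$.

Altogether, $R_k(f)\le2\rho+5h$. Finally, $\sqrt{r/n}\le Ch$, so $\rho\le(J(f)-\inf J)/n+C\big(h+(n\delta)^{-1/2}\big)$. ∎

## Appendix C. Rebalancing and calibration: Proofs for Sections 5 and 6

### C.1 Proof of Theorem 5.1

The vectors $v_i=y_ix_i$ are independent of the labels, so we condition on them. If $A$ is the set of minority indices, the objective is
$$J_A(\beta,b)=\Omega(\beta)+\sum_i\ell(\langle v_i,\beta\rangle+y_ib).$$
Its value $J_0(\beta)$ at $b=0$ does not depend on $A$. Let $\mathcal A$ be the family of sets $A$ for which the event in the theorem occurs.

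**Step 1: Any two members of $\mathcal A$ intersect.** Suppose that $A,A'\in\mathcal A$ are disjoint, with labels $y,y'$ and solutions $(\beta,b)$, $(\beta',b')$. Choose $\lambda\in(0,1)$ with $\lambda b=(1-\lambda)b'$, and put $\bar\beta=\lambda\beta+(1-\lambda)\beta'$.

Disjointness gives $y_i+y_i'\le0$. Hence
$$\langle v_i,\bar\beta\rangle\ge\lambda(\langle v_i,\beta\rangle+y_ib)+(1-\lambda)(\langle v_i,\beta'\rangle+y'_ib').$$
By convexity and monotonicity, $J_0(\bar\beta)\le\lambda J_A(\beta,b)+(1-\lambda)J_{A'}(\beta',b')$. But uniqueness makes $J_0(\bar\beta)$ strictly larger than both optimal values, which is a contradiction.

**Step 2: An intersecting family has probability at most $\pi$.** This is known, and we recall Katona's circle argument [24]. Place $n$ independent uniform points on $\mathbb R/\mathbb Z$. Let $A_\theta$ index those in the arc $[\theta,\theta+\pi)$. Each $A_\theta$ has the law of the minority set.

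Let $\Theta=\{\theta:A_\theta\in\mathcal A\}$. By Step 1, any two arcs that start in $\Theta$ meet. If $\theta_0\in\Theta$, then $\Theta\subset(\theta_0-\pi,\theta_0+\pi)$. Moreover, $\Theta$ contains at most one of $\theta$ and $\theta+\pi$, because $2\pi\le1$. So $\Theta$ has length at most $\pi$. Taking expectations proves the bound.

The minority and majority test margins have the laws of $\langle v,\hat\beta\rangle+\hat\beta_0$ and $\langle v,\hat\beta\rangle-\hat\beta_0$. This gives the last assertion. ∎

### C.2 Proof of Theorem 5.2

**(a)** Take $\gamma>\gamma_k$ and a Gaussian distribution function $G$ within $\gamma$ of $F_k$. Put $\rho=\Delta_k+\gamma$. If $\rho>\eta/12$, the claim holds with $C_\eta\ge12/\eta$. So suppose that $\rho\le\eta/12$.

Since $\hat F_k(1)\le1-\eta<p_j$, both quantiles exceed $1$. From $\hat F_k(t_j-)\le p_j\le\hat F_k(t_j)$ and the continuity of $G$, we get $|G(t_j)-p_j|\le\rho$. In particular, $t_1<t_2$.

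In the variable $u=(t-t_1)/(t_2-t_1)$, write $G=\Phi(a+bu)$ and $\hat G_k=\Phi(\hat a+\hat bu)$. The numbers $a$ and $a+b$ equal $\Phi^{-1}(G(t_1))$ and $\Phi^{-1}(G(t_2))$. The numbers $\hat a$ and $\hat a+\hat b$ equal $\Phi^{-1}(p_1)$ and $\Phi^{-1}(p_2)$.

Hence the two parameter pairs are within $C_\eta\rho$ of each other. They lie in a compact convex subset of $\{b>0\}$ that depends only on $\eta$. On this set, the gradient of $(a,b)\mapsto\Phi(a+bu)$ is bounded uniformly in $u$. So $\sup_t|\hat G_k-G|\le C_\eta\rho$. Let $\gamma\downarrow\gamma_k$.

**(b)** The balanced error at threshold $\theta$ is $\frac12F_+(\theta)+\frac12F_-((-\theta)-)$. It differs from $\frac12\hat G_+(\theta)+\frac12\hat G_-(-\theta)$ by at most $(e_++e_-)/2$, for every $\theta$. Apply this at $\hat\theta$ and at any competitor. ∎

### C.3 Proof of Proposition 6.1

Let $g_\pm$ be the true densities of the test margins. Put $a(t)=\pi g_+(t)$ and $b(t)=(1-\pi)g_-(-t)$, and define $\hat a,\hat b$ likewise. The test logit has density $a+b$, and the true conditional probability is $p=a/(a+b)$. Since $\hat p\,\hat b=(1-\hat p)\,\hat a$,
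$$|\hat p-p|\,(a+b)=\big|\hat p\,(b-\hat b)-(1-\hat p)(a-\hat a)\big|\le|a-\hat a|+|b-\hat b|.$$
Two distinct Gaussian densities cross at most twice, so $\int|g_\pm-\hat g_\pm|\le4e_\pm$. Integrating over $t$ completes the proof. ∎

## References

[1] J. Lyu, K. Zhou and Y. Zhong. A statistical theory of overfitting for imbalanced classification. arXiv:2502.11323, 2025.

[2] B. Loureiro, G. Sicuro, C. Gerbelot, A. Pacco, F. Krzakala and L. Zdeborová. Learning Gaussian mixtures with generalised linear models: precise asymptotics in high-dimensions. arXiv:2106.03791, 2021.

[3] A. Montanari, F. Ruan, B. Saeed and Y. Sohn. Universality of max-margin classifiers. arXiv:2310.00176, 2023.

[4] C. Yaakoubi, C. Louart, M. Tiomoko and Z. Liao. Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization. arXiv:2604.03146, 2026.

[5] V. Vapnik. *Statistical Learning Theory*. Wiley, 1998.

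[6] O. Bousquet, S. Hanneke, S. Moran and N. Zhivotovskiy. Proper learning, Helly number, and an optimal SVM bound. *COLT*, 2020.

[7] S. Hanneke and A. Kontorovich. Sharp margin-based generalization bounds for realizable SVM. arXiv:2609.17845, 2026.

[8] S. Garatti and M. C. Campi. Risk and complexity in scenario optimization. *Math. Program.* 191, 2022.

[9] M. C. Campi and S. Garatti. Compression, generalization and learning. *J. Mach. Learn. Res.* 24, 2023.

[10] S. Garatti and M. C. Campi. Learning by compression: risk estimates attain the law-of-large-numbers rate. arXiv:2610.13442, 2026.

[11] G. Last and I. Molchanov. Poisson hulls. arXiv:2212.02150, 2022.

[12] G. Last and I. Molchanov. Efron type identities for stopping sets and Poisson hulls. arXiv:2608.06038, 2026.

[13] W.-K. Mak, D. Morton and R. K. Wood. Monte Carlo bounding techniques for determining solution quality in stochastic programs. *Oper. Res. Lett.* 24, 1999.

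[14] M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.

[15] X. Qiao and L. Zhang. Flexible high-dimensional classification machines and their asymptotic properties. arXiv:1310.3004, 2013.

[16] Y. Nakayama, K. Yata and M. Aoshima. Support vector machine and its bias correction in high-dimension, low-sample-size settings. arXiv:1702.08019, 2017.

[17] K. Cao, C. Wei, A. Gaidon, N. Arechiga and T. Ma. Learning imbalanced datasets with label-distribution-aware margin loss. *NeurIPS*, 2019.

[18] J. Tobin. Estimation of relationships for limited dependent variables. *Econometrica* 26, 1958.

[19] F. Bach. Breaking the curse of dimensionality with convex neural networks. *J. Mach. Learn. Res.* 18, 2017.

[20] K. Lyu and J. Li. Gradient descent maximizes the margin of homogeneous neural networks. *ICLR*, 2020.

[21] P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18, 1990.

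[22] A. Shamir. How to share a secret. *Commun. ACM* 22, 1979.

[23] S. Boucheron, G. Lugosi and P. Massart. Concentration inequalities using the entropy method. *Ann. Probab.* 31, 2003.

[24] G. O. H. Katona. A simple proof of the Erdős–Chao Ko–Rado theorem. *J. Combin. Theory Ser. B* 13, 1972.
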